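\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\W{\mathcal W}
\newcommand\mm{\mathfrak m}
\newcommand\eps{\varepsilon}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Ban}{\mathsf{Ban}}
\newcommand{\wotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\LL}{\mathbb L}
\DeclareMathOperator{\Hom}{Hom}
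\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator*{\colim}{colim}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\gen}{\langle}{\rangle}

\begin{document}
\title{Which analytifications are homotopy epimorphisms?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben-Bassat and Mukherjee proved that the Tate, dagger, Stein and formal analytifications of a polynomial ring are homotopy epimorphisms. We replace this list by necessary and sufficient conditions, in any number of variables. Over an arbitrary Banach ring, we decide the question for every algebra of power series defined by bounds on its coefficients. Over a non-archimedean field, we decide it for every Banach completion of the polynomial ring: after passing to the completed algebraic closure, the completion must be uniform and its spectrum must be stable under small translations. Over a non-archimedean field of positive characteristic, we show that an arbitrary analytification is a homotopy epimorphism as soon as its diagonal Koszul complex is strictly exact in degree zero.
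\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Analytic geometry over a Banach ring $R$ can be developed as algebraic geometry relative to the category $\Ind(\Ban_R)$ of inductive systems of Banach modules \cite{BK,BKK}. Open immersions then correspond to \textit{homotopy epimorphisms}, the algebra maps $A\to B$ for which $B\wotimes^{\LL}_AB\to B$ is an equivalence. To understand the open subsets of affine space, one has to know which completions of $R[x]=R[x_1,\dots,x_n]$ have this property.

The basic examples are supplied by the main theorem of Ben-Bassat and Mukherjee \cite[Theorem 5.8]{BM}. It treats dagger and Stein algebras of polydiscs, formal power series, and Tate algebras in the non-archimedean category. Following Taylor \cite{Tay}, they bound division by $y-z$ in one variable and then take tensor products. Bambozzi, Chiarellotto and Vanni \cite{BCV} have since added tempered power series over non-archimedean rings; for complex analogues see Meyer \cite{Mey} and Yamada \cite{Yam}. Converse results are known when the target is already an affinoid, dagger or Stein algebra \cite{BK,BB,BBK,AP}. Here we prove necessary and sufficient conditions that make no such assumption.

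The results are arranged as follows.

Section \ref{sec:prelim} defines \textit{analytifications} $R[x]\to C\to R[[x]]$. Such a $C$ gives a homotopy epimorphism exactly when the Koszul complex of the elements $y_i-z_i$ of $C\wotimes C$ is a strict resolution of $C$. Strict exactness in degree zero says that a function vanishing on the diagonal is a bounded combination of the $y_i-z_i$. We call this \textit{Hefer's condition}, after \cite{Hef}.

In Section \ref{sec:charp} we prove that over a non-archimedean field of characteristic $p$, \textit{an analytification is a homotopy epimorphism if and only if it satisfies Hefer's condition} (Theorem \ref{thm:charp}). The proof relates the Tate cohomology of a $p$-th tensor power to the Frobenius. This device comes from Smith theory and Steenrod operations; compare \cite{Kal}.

Section \ref{sec:weights} works over any nonzero Banach ring. We consider all algebras $C_\W$ of power series whose coefficients are bounded by members of a family $\W$ of functions on $\N^n$. Theorem \ref{thm:weights} says that \textit{$R[x]\to C_\W$ is a homotopy epimorphism if and only if the weights factor along lattice paths and, in $\Ind(\Ban_R)$, also absorb polynomial factors}. The second requirement disappears in the non-archimedean category. The criterion does not depend on $R$. It contains \cite[Theorem 5.8]{BM} and the tempered case, and it produces examples that are not tensor products of one-variable algebras. The proof uses the case $p=2$ of Section \ref{sec:charp}, an averaging argument in the spirit of Eckmann's spaces with means \cite{Eck}, and a variant of Steinhaus's theorem on sumsets.

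Section \ref{sec:Banach} finds the exact scope of the Tate case, with no condition on the shape of the norm. Let $K$ be an algebraically closed non-archimedean field of any characteristic, and let $B$ be a Banach completion of $K[x]$. Theorem \ref{thm:Banach} says that \textit{$K[x]\to B$ is a homotopy epimorphism if and only if $B$ is uniform and its Berkovich spectrum is stable under all sufficiently small translations}. General fields reduce to this case. Sufficiency rests on a division estimate for Weierstrass domains whose constant depends only on the dimension and the size of these translations. Its complex model is H\"ormander's division theorem \cite{Hor}. We prove it on a perfectoid cover, using a form of Tate's normalised traces, and transfer it to residue characteristic zero.

Section \ref{sec:HH} records the consequence for Hochschild homology. One question is left open: in characteristic zero, we do not know whether Hefer's condition suffices for analytifications that are not of the form $C_\W$.

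\section{Preliminaries}\label{sec:prelim}

\subsection{Free modules and analytifications}

Let $R$ be a nonzero Banach ring. After passing to an equivalent norm we have $\abs1=1$ and $\abs{ab}\le\abs a\abs b$. As in \cite{BM}, there are two settings. The \textit{general setting} is $\Ind(\Ban_R)$. The \textit{non-archimedean setting} is $\Ind(\Ban_R^{na})$, for non-archimedean $R$. In both, $\wotimes$ is the completed tensor product over $R$. We fix $n\ge1$ and give $A=R[x_1,\dots,x_n]$ its fine structure. A \textit{non-archimedean field} is complete and non-trivially valued, and over it we always use the non-archimedean setting.

For a set $I$ and a function $v\colon I\to[0,\infty)$, let $R(I,v)$ be the completion of the free module on $\{i: v(i)>0\}$ for the norm
\[
\sum_i\abs{a_i}/v(i)\ \text{ (general setting)},\qquad \max_i\abs{a_i}/v(i)\ \text{ (non-archimedean setting)}.
\]
We call these Banach modules \textit{free}. They are flat, they form a family of projective generators, and they are closed under $\wotimes$; see \cite{BB}. Over a non-archimedean field, a free module is isomorphic to some $c_0(I)$. A Banach space of countable type over such a field has a basis that is orthogonal up to any prescribed factor greater than $1$ \cite[2.7.2]{BGR}, so it is isomorphic to a free module.

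\begin{definition}\label{def:an}
An \textit{analytification} is a commutative algebra $C$ with algebra maps $R[x]\to C\to R[[x]]$ whose composite is the inclusion, such that $C$ is a filtered colimit of free Banach modules that map injectively to $R[[x]]$. These modules are the \textit{levels} of $C$.
\end{definition}

Tensoring with a free module preserves injections. Hence $C\wotimes C$ is an analytification in $2n$ variables.

\subsection{The diagonal complex}

Let $C$ be an analytification, or a Banach $A$-algebra that is isomorphic to a free module. Put $y_i=x_i\otimes1$ and $z_i=1\otimes x_i$, and form the Koszul complex
\[
\Kos(C)=C\wotimes C\otimes\Lambda(\theta_1,\dots,\theta_n),\qquad \partial\theta_i=y_i-z_i.
\]
It is augmented by the multiplication $\mu\colon C\wotimes C\to C$, which is a split epimorphism. A \textit{cycle} of degree zero means an element of $\ker\mu$.

\begin{lemma}\label{lem:Koszul}
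The map $A\to C$ is a homotopy epimorphism if and only if the augmented complex $\Kos(C)\to C$ is strictly exact. Strict exactness in degree $j$ means the following. For each level there are a second level and a constant $M$ such that every $j$-cycle $\zeta$ in the first level is the boundary of a chain of norm at most $M\norm\zeta$ in the second.
\end{lemma}

\begin{proof}
The augmented complex $\Kos(A)\to A$ is split exact as a complex of one-sided $A$-modules. Tensoring it with $C$ on one side resolves $C$ by sums of copies of $C\wotimes A$, which is flat over $A$. So $\Kos(C)$ represents $C\wotimes^\LL_AC$.

Strict exactness is tested by morphisms out of free modules, and each such morphism factors through a level. The stated condition is therefore sufficient. For necessity, use the free module on the nonzero cycles $\zeta$ of a level, with $v(\zeta)=1/\norm\zeta$.
\end{proof}

\begin{definition}
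We say that $C$ satisfies \textit{Hefer's condition} if the augmented complex $\Kos(C)\to C$ is strictly exact in degree zero.
\end{definition}

\begin{lemma}\label{lem:basechange}
Let $K\subset K'$ be non-archimedean fields, and let $C$ be as above over $K$. Then $C$ satisfies Hefer's condition, or gives a homotopy epimorphism, if and only if $C\wotimes_KK'$ does. If $C$ is an analytification, then so is $C\wotimes_KK'$.
\end{lemma}

\begin{proof}
Levels are projective. So exactness in degrees at most $j$ yields, on each level, a bounded linear contracting homotopy in those degrees, and this extends to $K'$.

Conversely, an element of $c_0(I,K')$ has its coefficients in a closed $K$-subspace $F\ni1$ of $K'$ of countable type. There is a functional $F\to K$ of norm at most $2$ that sends $1$ to $1$. It turns a filling over $K'$ of a cycle defined over $K$ into a filling over $K$. Expanding in a basis of $F$ also shows that the levels of $C\wotimes_KK'$ inject into $K'[[x]]$.
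\end{proof}

\section{Epimorphisms in positive characteristic}\label{sec:charp}

\begin{lemma}\label{lem:ideal}
Let $A\to C$ be a map of commutative algebras in a closed symmetric monoidal abelian category, with $C\otimes_AC\cong C$. Let $T$ be a complex of $A$-modules with a finite filtration. Suppose that the action of $A$ on the homology of each graded piece extends to $C$. Then the image of every $A$-linear map $H_0(T)\to C$ is an ideal of $C$.
\end{lemma}

\begin{proof}
For a $C$-module $N$ we have $C\otimes_AN\cong N$. Hence every $A$-linear map between $C$-modules is $C$-linear. Call an $A$-module \textit{good} if it has a finite filtration whose subquotients are $C$-modules.

Let $f\colon M\to N$ be $A$-linear, with $M$ good and $N$ a $C$-module. We claim that $f(M)$ is a $C$-submodule and that $\ker f$ is good. Let $M'$ be the first step of the filtration of $M$. The claim holds for $f|_{M'}$, and by induction on the length it holds for $M/M'\to N/f(M')$. Hence it holds for $f$.

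A second induction, on the length of $N$, shows that maps between good modules have good kernels and cokernels. By the long exact sequences, $H_0(T)$ is good. Now apply the claim with $N=C$.
\end{proof}

Fix a set $I$. For an ind-Banach space $X$, write $X^b=\Hom(c_0(I),X)$ for the space of bounded families indexed by $I$. If $X$ is an algebra, then $X^b$ is an ordinary ring.

\begin{proposition}\label{prop:Frobenius}
Let $K$ be an algebraically closed non-archimedean field of characteristic $p$. Let $C$ be an analytification over $K$ that satisfies Hefer's condition. Then every element of $C^b$ can be written uniquely as
\[
\sum_{a\in\{0,\dots,p-1\}^n}x^af_a^{\,p},\qquad f_a\in C^b.
\]
\end{proposition}

\begin{proof}
Uniqueness holds because $C^b\subset K[[x]]^I$. Let $G=\Z/p$ act cyclically on $P=C^{\wotimes p}$, and write $y^{(1)},\dots,y^{(p)}$ for the variables in the $p$ factors.

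\textit{Step 1: lifting to group cohomology.} Let $Q$ be the Koszul complex over $P\wotimes A$ of the $np$ elements $y^{(j)}_i-x_i$. It is a complex of $A$-modules with an $A$-linear action of $G$. Multiplication gives an invariant $A$-linear map $Q\to C$.

We view these objects as additive presheaves on the category of free Banach modules, with a sufficiently large bound on cardinalities. With Day convolution, these presheaves form a closed symmetric monoidal abelian category. The passage to presheaves respects tensor products of filtered colimits of free modules. Hefer's condition says that $C\otimes_AC\cong C$ in this category.

On the homology of $Q$, the variable $x$ acts as $y^{(1)}$, so the action of $A$ extends to $C$. The hypercohomology $H^0(G,Q)$ is computed by the first $np+2$ columns of the periodic complex $Q\to Q\to\cdots$. By Lemma \ref{lem:ideal}, its image in $C$ is an ideal. This ideal contains $1$. Evaluating at $c_0(I)$ shows that $H^0(G,Q^b)\to C^b$ is surjective.

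Let $\Omega$ be the $\F_p$-span of the differences $y^{(j)}_i-y^{(k)}_i$, and let $Q'=P\otimes\Lambda\Omega$ be their Koszul complex. We obtain $Q$ from $Q'$ by adjoining the variables $x_i$ and Koszul generators for $y_i^{(1)}-x_i$. So the equivariant inclusion $Q'\to Q$ is a homotopy equivalence of underlying complexes. Since $\widehat H^0(G,C^b)=H^0(G,C^b)=C^b$, the map from Tate hypercohomology
\begin{equation}\label{eq:Tate}
\widehat H^0(G,Q'^{\,b})\longrightarrow C^b
\end{equation}
is surjective.

\textit{Step 2: polynomials.} Let $Q'_0=\F_p[x]^{\otimes p}\otimes\Lambda\Omega$, which resolves $\F_p[x]$. We claim that the spectral sequence
\[
\widehat H^s(G,\F_p[x]^{\otimes p}\otimes\Lambda^j\Omega)\Longrightarrow\widehat H^{s-j}(G,Q_0')\cong\F_p[x]
\]
degenerates. We have $\Omega=\Omega_1^{\oplus n}$, where $\Omega_1$ is the augmentation ideal of $\F_p[G]$. For $0<j<p$ there are exact sequences
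\[
0\to\Lambda^j\Omega_1\to\Lambda^j\F_p[G]\to\Lambda^{j-1}\Omega_1\to0
\]
with free middle term. So each $\Lambda^{j_1}\Omega_1\otimes\dots\otimes\Lambda^{j_n}\Omega_1$ with $0\le j_i<p$ is stably a syzygy of $\F_p$, and has one-dimensional Tate cohomology in every degree. The group $G$ permutes the monomials of $\F_p[x]^{\otimes p}$ freely, except for the $(x^\alpha)^{\otimes p}$.

Grade everything by polynomial degree, with $\Omega$ in degree one. In each total cohomological degree the first page has Hilbert series
\[
(1+q+\dots+q^{p-1})^n(1-q^p)^{-n}=(1-q)^{-n}.
\]
This is the Hilbert series of the abutment, which proves the claim.

\textit{Step 3: comparison.} For $f\in C^b$, multiplication by $f^{\otimes p}$ is an equivariant chain map $Q'_0\to Q'^{\,b}$. Together, these maps are surjective on the first pages of the spectral sequences. To see this, take a level $E=c_0(J)$. Then $E^{\wotimes p}=c_0(J^p)$ is the direct sum of its diagonal part and an induced $G$-module, and only the diagonal part contributes to Tate cohomology. A bounded family $\sum_jc_je_j^{\otimes p}$ is the diagonal part of $f^{\otimes p}$ for the bounded family $f=\sum_jc_j^{1/p}e_j$.

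By Step 2, the maps are therefore jointly surjective on the abutments. Thus the image of \eqref{eq:Tate} is $\sum_ff^p\,\F_p[x]$, and Step 1 finishes the proof.
\end{proof}

\begin{theorem}\label{thm:charp}
Let $C$ be an analytification over a non-archimedean field $K$ of characteristic $p>0$. Then $K[x]\to C$ is a homotopy epimorphism if and only if $C$ satisfies Hefer's condition.
\end{theorem}

\begin{proof}
Necessity is part of Lemma \ref{lem:Koszul}. For sufficiency, Lemma \ref{lem:basechange} lets us assume that $K$ is algebraically closed. The relation $C\otimes_AC\cong C$ of presheaves is stable under tensor products, so $C\wotimes C$ satisfies Hefer's condition in $2n$ variables. By Proposition \ref{prop:Frobenius}, the relative Frobenius of $\F_p[y,z]\to S=(C\wotimes C)^b$ is an isomorphism.

The complex $\Kos(C)^b$ computes the homotopy groups of the simplicial commutative ring $D=S\otimes^\LL_{\F_p[y,z]}\F_p[x]$. The Frobenius of a polynomial ring is flat. So, by base change, the relative Frobenius of $\F_p[x]\to D$ is an equivalence. On the other hand, the Frobenius of a simplicial commutative $\F_p$-algebra acts as zero on $\pi_j$ for $j>0$ \cite[Proposition 11.6]{BS}. Hence $\pi_jD=0$ for $j>0$. This holds for every index set $I$, so $\Kos(C)$ is strictly exact in positive degrees.
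\end{proof}

\section{Weighted analytifications as homotopy epimorphisms}\label{sec:weights}

\subsection{Weights}

Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. For $\gamma\in\N^n$, put $\abs\gamma=\sum\gamma_i$ and $[0,\gamma]=\prod[0,\gamma_i]\subset\R^n$.

\begin{definition}
A \textit{weight system} is a set $\W$ of functions $\N^n\to[0,\infty)$ that contains the finitely supported functions and is closed under passing to smaller functions, under sums, and under the product $(v*w)(\gamma)=\max_{\alpha+\beta=\gamma}v(\alpha)w(\beta)$. Its \textit{weighted analytification} is
\[
C_\W=\colim_{v\in\W}R(\N^n,v),
\]
where the basis element indexed by $\alpha$ is $x^\alpha$.
\end{definition}

\begin{definition}
We consider two conditions on $\W$.
\begin{itemize}
\item[(L)] For every $v\in\W$ there is $w\in\W$ with the following property. Each $\gamma\in\N^n$ is joined to $0$ by a path of unit lattice edges in $[0,\gamma]$, and every edge $\{\kappa,\kappa+e_i\}$ of the path satisfies
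\[
v(\gamma)\le w(\kappa)\,w(\gamma-\kappa-e_i).
\]
\item[(N)] For every $v\in\W$, the function $\alpha\mapsto\abs\alpha v(\alpha)$ lies in $\W$.
\end{itemize}
\end{definition}

For $n=1$, condition (L) reads $v(a+b+1)\le w(a)w(b)$.

Give $[0,\gamma]$ its cubical cell structure. For $S\subset\{1,\dots,n\}$ put $e_S=\sum_{i\in S}e_i$. We identify the cell $\sigma=\kappa+[0,1]^S$ with $y^\kappa z^{\gamma-\kappa-e_S}\theta_S$. The part of $\Kos(C_\W)$ of multidegree $\gamma$ is then the augmented cellular chain complex of $[0,\gamma]$. The level $v$ of $\Kos(C_\W)$ is the free module on the cells of all the boxes, with weights
\[
v\gen\sigma=v(\kappa)\,v(\gamma-\kappa-e_S).
\]

\begin{lemma}\label{lem:necessary}
If $C_\W$ satisfies Hefer's condition, then \textup{(L)} holds. In the general setting, \textup{(N)} holds as well.
\end{lemma}

\begin{proof}
Let $v\in\W$ with $v(0)\ge1$, and let $v(\gamma)>0$. The cycle $y^\gamma-z^\gamma$ has norm at most $2/v(\gamma)$ in level $v$. So there is $w$, independent of $\gamma$, and a $1$-chain $\sum a_\sigma\sigma$ in $[0,\gamma]$ that has boundary $[\gamma]-[0]$ and norm at most $1/v(\gamma)$ in level $w$.

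Let $\Gamma$ be the set of vertices that can be reached from $0$ along edges with $w\gen\sigma\ge v(\gamma)$. Suppose that $\gamma\notin\Gamma$. Summing the coefficients of the boundary over $\Gamma$ gives $1=\sum\pm a_\sigma$, where $\sigma$ runs over the edges leaving $\Gamma$. These edges have $w\gen\sigma<v(\gamma)$. In either setting, the chain then has norm greater than $1/v(\gamma)$, a contradiction. This proves (L).

In the same way, for $0\le j<\abs\gamma$, the edges from $\{\abs\kappa=j\}$ to $\{\abs\kappa=j+1\}$ satisfy $\sum\abs{a_\sigma}\ge1$. In the general setting we get
\[
\abs\gamma\le\sum\abs{a_\sigma}\le\max_\sigma w\gen\sigma/v(\gamma).
\]
As a function of $\gamma$, the maximum $\max_\sigma w\gen\sigma$ lies in $\W$. This proves (N).
\end{proof}

\begin{lemma}\label{lem:roots}
Assume \textup{(L)}, and let $v\in\W$. Then the functions $\alpha\mapsto v(\alpha+e_i)$ and $\alpha\mapsto v(2\alpha)^{1/2}$ lie in $\W$.
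\end{lemma}

\begin{proof}
A path from $0$ to $\alpha+e_i$ has an edge in direction $i$. So $v(\alpha+e_i)\le(w*w)(\alpha)$, with $w$ as in (L).

For the second function, form $C_\W$ over an algebraically closed non-archimedean field $K$ of characteristic $2$. An element of $\ker\mu$ can be written as $\sum a_{\alpha\beta}(y^\alpha-z^\alpha)z^\beta$. The path to $\alpha$ gives a filling of $(y^\alpha-z^\alpha)z^\beta$ with integer coefficients. Its edges have weight at least $v(\alpha)v(\beta)$ in level $w+w*v$. Hence $C_\W$ satisfies Hefer's condition.

Choose $\lambda_\alpha\in K$ with $v(2\alpha)\le\abs{\lambda_\alpha}\le2v(2\alpha)$. The family $(\lambda_\alpha x^{2\alpha})_\alpha$ is bounded. By Proposition \ref{prop:Frobenius} and the uniqueness of the decomposition in $K[[x]]$, the family $(\lambda_\alpha^{1/2}x^\alpha)_\alpha$ is bounded too.
\end{proof}

\subsection{Filling cycles in a box}

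Assume (L) throughout this subsection. Extend each $v\in\W$ to $[0,\infty)^n$ by rounding all coordinates down. Distances are taken in the supremum norm. By Lemma \ref{lem:roots} and closure under $*$, for every $v$ there is $w$ such that
\begin{equation}\label{eq:weights}
\begin{gathered}
v(\eta)\le w(\xi)\quad\text{if }\norm{\xi-\eta}_\infty\le2,\\
v(\xi)v(\eta)\le w(\xi+\eta),\qquad v(\xi)v(\eta)\le w\bigl(\tfrac{\xi+\eta}2\bigr)^2.
\end{gathered}
\end{equation}
For $\gamma\in\N^n$ and $\lambda>0$, put
\[
Y_{\gamma,\lambda}(v)=\{\xi\in[0,\gamma]: v(\xi)v(\gamma-\xi)\ge\lambda\}.
\]
This set is symmetric about $\gamma/2$. With $w$ as in \eqref{eq:weights}, the set $Y_{\gamma,\lambda}(w)$ contains every point of the box within distance $2$ of $Y_{\gamma,\lambda}(v)$. It also contains the midpoint of any two points of $Y_{\gamma,\lambda}(v)$.

Fix a power of two $N\ge2n^2(4n+2)$. For $X\subset\R^n$, let $X^{[N]}$ be the set of averages of $N$ points of $X$.

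\begin{lemma}\label{lem:Steinhaus}
Let $X\subset\R^n$ be compact, path connected, and symmetric about a point $c\in X$. Let $D$ be the convex hull of $X-X$. Then $c+\frac nND\subset X^{[N]}$.
\end{lemma}

\begin{proof}
Let $d$ be the dimension of the span of $D$; we may assume $d>0$. Choose $u_1,\dots,u_d\in X-X$ spanning a parallelepiped of maximal volume, and use them as a basis. By Cramer's rule, $D\subset[-1,1]^d$. Choose paths $p_i\colon[0,1]\to X$ with $p_i(1)-p_i(0)=u_i$. Put $m=4d+2$, and define continuous paths on $[0,m]$ by
\[
q_i(k+t)=k\,p_i(1)+p_i(t)+(m-1-k)\,p_i(0),\qquad 0\le k<m,\quad 0\le t\le1.
\]
Then $q_i(s)-mp_i(0)-su_i\in[-2,2]^d$. Hence $\sum_iq_i(s_i)=a+s+E(s)$ for $s\in[0,m]^d$, where $a$ is constant and $\norm{E(s)}_\infty\le2d$.

For $r\in[2d,2d+2]^d$, Brouwer's theorem gives a fixed point of $s\mapsto r-E(s)$ on $[0,m]^d$. So the sum of $dm$ copies of $X$ contains a translate $b+D$. By symmetry it also contains the point $2dmc-b$. Thus the sum of $2dm$ copies contains $2dmc+D$. Add $n$ such sums and $N-2ndm$ copies of $c$.
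\end{proof}

\begin{lemma}\label{lem:contract}
Let $X$ be a connected subcomplex of $[0,\gamma]$ that is symmetric about $c=\gamma/2$ and contains $c$. There is a homotopy $H\colon X\times[0,1]\to X^{[N]}$ from the inclusion to the constant map $c$. For each cell $\sigma$, it is Lipschitz on $\sigma\times[0,1]$ with constant at most $M_n(1+\abs\gamma)^n$, where $M_n$ depends only on $n$.
\end{lemma}

\begin{proof}
Join each vertex of $X$ to $c$ by a path in $X$ of length at most $(1+\abs\gamma)^n+1$. For $1\le i\le N$, put $a_i=i/(N+1)$ and
\[
\chi_i(\xi)=\min\bigl(1,\ 2(N+1)\min_j\operatorname{dist}(\xi_j,a_i+\Z)\bigr).
\]
Suppose $\chi_i(\xi)>0$. Round each coordinate of $\xi$ down if its fractional part is less than $a_i$, and up otherwise. This gives a vertex of the smallest cell containing $\xi$, and the vertex is locally constant in $\xi$. Let $G_i(\xi,t)$ move linearly from $\xi$ to this vertex for $t\le1/2$, and then follow the chosen path to $c$ at constant speed. Define
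\[
H_i(\xi,t)=G_i(\xi,\chi_i(\xi)t)\ \text{ if }\chi_i(\xi)>0,\qquad H_i(\xi,t)=\xi\ \text{ otherwise}.
\]
This is a homotopy in $X$ with a Lipschitz bound of the required form.

Each coordinate of $\xi$ forces $\chi_i(\xi)<1$ for at most one $i$. So $H_i(\xi,1)=c$ for all but at most $n$ indices $i$. The average $\frac1N\sum H_i$ therefore deforms the inclusion, inside $X^{[N]}$, to a map with image in $c+\frac nND$. This convex set lies in $X^{[N]}$ by Lemma \ref{lem:Steinhaus}. Contract it linearly to $c$.
\end{proof}

For an integral chain, let $\norm\cdot_1$ be the sum of the absolute values of its coefficients.

\begin{proposition}\label{prop:filling}
For every $v\in\W$ there are $w\in\W$ and $M>0$ such that, for all $\gamma$ and $\lambda$, every reduced integral cycle $\zeta$ supported in $Y_{\gamma,\lambda}(v)$ bounds a chain $\eta$ supported in $Y_{\gamma,\lambda}(w)$ with $\norm\eta_1\le M(1+\abs\gamma)^M\norm\zeta_1$.
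\end{proposition}

\begin{proof}
We omit $\gamma$ and $\lambda$ from the notation; all new weights will depend only on $v$. We may assume that $Y(v)$ is nonempty and, after enlarging $v$, that it contains $\gamma/2$. The union $X_0$ of the cells meeting $Y(v)$ lies in some $Y(v_1)$.

For each vertex $\kappa$ of $X_0$, take the path from $0$ to $\kappa$ given by (L) for $v_1$, with weight $w_1$. Its edges $\{\kappa',\kappa'+e_i\}$ satisfy
\[
\lambda\le v_1(\kappa)v_1(\gamma-\kappa)\le w_1(\kappa')\,(w_1*v_1)(\gamma-\kappa'-e_i).
\]
So these paths lie in some $Y(v_2)$. Let $X$ be the union of $X_0$, the paths, and their reflections in $\gamma/2$. Then $X$ satisfies the hypotheses of Lemma \ref{lem:contract}. Taking midpoints $\log_2N$ times gives $X^{[N]}\subset Y(v_3)$.

Let $H$ be the homotopy of Lemma \ref{lem:contract}, and let $\ell$ be the least integer above its Lipschitz bound. Subdivide $X\times[0,1]$ into cubes of side $1/\ell$. For a small cube $\tau$, let $\Phi(\tau)$ be the smallest lattice box containing $H(\tau)$. Its sides have length at most $2$, and it lies in $Y(w)$ for a suitable $w$. The acyclic carrier theorem gives an augmentation-preserving chain map $f$ with $f(\tau)$ supported in $\Phi(\tau)$. The boxes $\Phi(\tau)$ have finitely many shapes. So, by induction on dimension, we can keep $\norm{f(\tau)}_1$ below a constant depending only on $n$.

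On $X\times\{0\}$, the composite of $f$ with subdivision is carried by $\sigma\mapsto\sigma$, so it is the identity. On $X\times\{1\}$, the map $f$ is carried by the smallest cell containing $\gamma/2$. Thus $\zeta$ is, up to sign, the boundary of $f(\zeta\times[0,1])$ plus a reduced cycle in that one cell. Fill the latter there. The resulting chain has norm at most a constant times $\ell^{\,n+1}\norm\zeta_1$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:weights}
Let $R$ be a nonzero Banach ring and $\W$ a weight system on $\N^n$. The following are equivalent.
\begin{enumerate}
\item The map $R[x]\to C_\W$ is a homotopy epimorphism.
\item The algebra $C_\W$ satisfies Hefer's condition.
\item Condition \textup{(L)} holds, together with \textup{(N)} in the general setting.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas \ref{lem:Koszul} and \ref{lem:necessary} give (1)$\Rightarrow$(2)$\Rightarrow$(3). Assume (3), and fix $v\in\W$. For a cell $\sigma$ of $[0,\gamma]$, let $\lambda(\sigma)$ be the maximum of $v\gen\tau$ over the cells $\tau\supset\sigma$. Passing to a face does not decrease $\lambda(\sigma)$. By \eqref{eq:weights}, there is $v_1$ such that $Y_{\gamma,\lambda(\sigma)}(v_1)$ contains both $\sigma$ and $0$ whenever $\lambda(\sigma)>0$.

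For these cells we construct integral chains $h(\sigma)$ with
\[
\partial h(\sigma)=\sigma-[0]\quad(\dim\sigma=0),\qquad \partial h(\sigma)=\sigma-h(\partial\sigma)\quad(\dim\sigma>0).
\]
The right-hand sides are reduced cycles, so we can apply Proposition \ref{prop:filling} with $\lambda=\lambda(\sigma)$, one dimension at a time. After $n+1$ steps we have $w$ and $M$, independent of $\gamma$ and $\sigma$, such that $h(\sigma)$ is supported in $Y_{\gamma,\lambda(\sigma)}(w)$ and $\norm{h(\sigma)}_1\le M(1+\abs\gamma)^M$.

By \eqref{eq:weights} there is $w'$ such that every cell $\tau$ occurring in $h(\sigma)$ has $w'\gen\tau\ge\lambda(\sigma)\ge v\gen\sigma$. In the non-archimedean setting, integers have norm at most $1$, so $h$ is bounded from level $v$ to level $w'$. In the general setting there is an extra factor $M(1+\abs\gamma)^M$. For $\tau=\kappa+[0,1]^S$ we have
\[
1+\abs\gamma\le(n+1)(1+\abs\kappa)(1+\abs{\gamma-\kappa-e_S}),
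\]
so (N) absorbs this factor into a larger $w'$.

Every cycle $\zeta$ of level $v$ satisfies $\zeta=\partial h(\zeta)$, as one checks in each multidegree. Lemma \ref{lem:Koszul} now gives (1).
\end{proof}

\begin{corollary}\label{cor:maps}
If $\W\subset\W'$ both satisfy Theorem \ref{thm:weights}\textup{(3)}, then $C_\W\to C_{\W'}$ is a homotopy epimorphism.
\end{corollary}

\begin{proof}
If $f$ and $g\circ f$ are homotopy epimorphisms, then so is $g$ \cite[Proposition 3.2]{BM}.
\end{proof}

\begin{example}
The following systems in one variable satisfy (L). All but the first also satisfy (N).
\begin{enumerate}
\item Tate: $v(a)=O(r^{-a})$.
\item Dagger: $v(a)=O(\rho^{-a})$ for some $\rho>r$.
\item Stein: $v(a)=O(\rho^{-a})$ for all $0<\rho<r$.
\item Formal: all functions $v$.
\item Tempered: $v(a)=O((1+a)^k)$ for some $k$.
\item Gevrey of order $s\in\R$: $v(a)=O(\rho^a\,a!^s)$ for some $\rho$.
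\end{enumerate}
In the Stein case, dominate $v$ by $\inf_\rho c_\rho\rho^{-a}$ with $c_\rho\ge1$; this function is submultiplicative. In the formal case, take $w(a)=1+\max_{k\le2a+1}v(k)$. The other cases are immediate.

Both conditions pass to products of systems, by concatenating paths. So Theorem \ref{thm:weights} and Corollary \ref{cor:maps} contain \cite[Theorem 5.8]{BM}. In the general setting, the Tate weights define the polydisc algebra $R\{x/r\}$. Hence $R[x]\to R\{x/r\}$ is not a homotopy epimorphism over any nonzero Banach ring, as suggested in \cite[Remark 4.10]{BM}.
\end{example}

\begin{example}
Condition (N) does not imply (L). Fix $0<s<1$, and take the functions that are $O(\exp(-ta^s))$ for some $t>1$. This weight system satisfies (N). Condition (L) fails for $t<2^{1-s}$, as one sees by taking $a=b$.
\end{example}

\begin{example}
The paths in (L) cannot always be chosen straight. Put
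\[
S_k=\{\xi\in[0,\infty)^2:\xi_2^2\le k(\xi_1+1),\ \xi_1\le k(\xi_2^2+1)\}.
\]
Let $\W$ consist of the functions of polynomial growth that are supported in some $S_k$. The sum $S_k+S_k$ and each bounded neighbourhood of $S_k$ in the quadrant lie in some $S_{k'}$.

Let $\phi(u)=2u^2$ for $u\le1/2$, and $\phi(u)=1-2(1-u)^2$ for $u\ge1/2$. Then $u^2\le\phi(u)\le2u^2$ on $[0,1]$. For $\gamma\in S_k$, the curve $u\mapsto(\phi(u)\gamma_1,u\gamma_2)$ lies in $S_{2k}$ and is symmetric about $\gamma/2$. A lattice path following this curve verifies (L). So $C_\W$ gives a homotopy epimorphism over every Banach ring.

On the other hand, the segment from $0$ to $(m^4,m^2)\in S_1$ passes through $(m^3,m)$. For each $k$, the distance from this point to $S_k$ tends to infinity with $m$. The two paths along the sides of the box, which correspond to division in one variable at a time, fail for the same reason.
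\end{example}

\section{Banach completions as homotopy epimorphisms}\label{sec:Banach}

Let $K$ be an algebraically closed non-archimedean field, with valuation ring $V$ and maximal ideal $\mm$. Fix $0\ne\varpi\in\mm$. If the residue characteristic is $p>0$, choose it with $\abs p\le\abs\varpi$. A $V$-module is \textit{almost zero} if $\mm$ kills it.

A \textit{Banach completion} of $K[x]$ is a nonzero Banach $K[x]$-algebra $B$ in which the polynomials are dense. It is of countable type, so Lemma \ref{lem:Koszul} applies. Its Berkovich spectrum is a compact set $Z\subset\mathbb A^{n,\mathrm{an}}_K$. This set is \textit{polynomially convex}: it contains every point $s$ with $\abs{f(s)}\le\abs f_Z$ for all $f\in K[x]$, where $\abs f_Z=\max_Z\abs f$. Let $\mathcal P(Z)$ be the completion of $K[x]$ for $\abs\cdot_Z$. We call $B$ \textit{uniform} if $B\to\mathcal P(Z)$ is an isomorphism.

\begin{definition}
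A set $Z\subset\mathbb A^{n,\mathrm{an}}_K$ is \textit{thick} if there is $\eps\in K^\times$ with the following property. For every non-archimedean field $K'\supset K$, every $z\in K'^n$ lying over $Z$, and every $t\in K'^n$ with $\max\abs{t_i}\le\abs\eps$, the point $z+t$ lies over $Z$.
\end{definition}

We write $\partial^{(\alpha)}f$ for the coefficient of $t^\alpha$ in $f(x+t)$.

\subsection{A uniform division estimate}

\begin{lemma}\label{lem:remainder}
Let $P\in V[u]$ be monic, let $0\ne\eps\in V$, and put $\Delta=\{u\in K:\abs{P(u)}\le\abs\eps\}$. For $F\in K[u]$, the coefficients of the remainder of $F$ modulo $P$ have absolute value at most $\abs\eps^{-1}\sup_\Delta\abs F$.
\end{lemma}

\begin{proof}
Each coefficient is the sum of the residues of $FG/P$ for some $G\in V[u]$, namely a coefficient of the divided difference of $P$. The set $\Delta\subset V$ contains the roots of $P$. It is a finite disjoint union of closed discs, on each of which $\sup\abs P=\abs\eps$.

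Consider one such disc, of radius $\rho\le1$. Write $P=P_1P_2$, where $P_1$ is monic of degree $d$ and has the roots of $P$ that lie in the disc. Then $\abs{P_2}=\abs\eps\rho^{-d}$ on the disc. The sum of the residues in the disc is the coefficient of degree $d-1$ in the Weierstrass remainder of $FG/P_2$ modulo $P_1$. Its absolute value is at most $\rho^{1-d}\rho^d\abs\eps^{-1}\sup_\Delta\abs F$.
\end{proof}

Let $U\subset V^n$ be the set of $K$-points of a Weierstrass domain, and let $S$ be its affinoid algebra with the supremum norm $\abs\cdot_U$. The tensor norm on $S\wotimes S$ is the supremum norm on $U\times U$. To see this, expand in a nearly orthogonal basis of one factor and evaluate the other factor at points of $U$.

\begin{proposition}\label{prop:estimate}
Let $f_1,\dots,f_m\in K[x]$ be homogeneous of positive degree, and put $U=\{z\in V^n:\abs{f_j(z)}\le1\text{ for all }j\}$. Suppose that $U+\eps V^n\subset U$ for some $0\ne\eps\in V$. Let $\zeta$ be a homogeneous cycle of $\Kos(K[x])$ whose coefficients are bounded by $1$ on $U\times U$. Then for every $\delta\in\mm$ there is a homogeneous chain $\eta$, with coefficients bounded by $1$ on $U\times U$, such that $\partial\eta=\delta\eps^{2n}\zeta$.
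\end{proposition}

\begin{proof}
Suppose first that the residue characteristic is $p>0$, so that $K$ is perfectoid. Put $T=K\gen x$, $T_\infty=K\gen{x^{1/p^\infty}}$ and $S_\infty=S\wotimes_TT_\infty$. A superscript $\circ$ denotes power-bounded elements. In this proof, completed derived tensor products of $V$-modules are derived $\varpi$-adic completions.

\textit{Step 1: the perfectoid cover.} We claim that the cone of
\[
S_\infty^\circ\wotimes^\LL_{T^\circ_\infty}S_\infty^\circ\longrightarrow S_\infty^\circ
\]
has almost zero homology. By completeness, it is enough to check this modulo $\varpi$.

The algebra $S_\infty$ is the ring of a rational subset of the perfectoid polydisc. By \cite[Theorem 6.3 and Lemma 6.4]{Sch}, it is perfectoid, and its tilt is the ring of a rational subset $\{\abs{g_j}\le\abs{g_0}\}$ of the tilted polydisc. We may take $g_j\in T_\infty^{\flat\circ}$, with one of them a power of $\varpi^\flat$. By the same results, $S^\circ_\infty/\varpi$ is almost isomorphic to $D/\varpi^\flat$ over $T_\infty^\circ/\varpi=T_\infty^{\flat\circ}/\varpi^\flat$, where
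\[
D=T_\infty^{\flat\circ}\bigl[(g_j/g_0)^{1/p^\infty}\bigr]\subset T_\infty^\flat[1/g_0].
\]
Perfect algebras over a perfect ring are Tor-independent \cite[Lemma 3.16]{BS}. So $D\otimes^\LL_{T_\infty^{\flat\circ}}D$ is an ordinary perfect ring. The kernel of its multiplication map to $D$ is $g_0$-power torsion, hence $\varpi^\flat$-power torsion. In a perfect ring such torsion is almost zero. This proves the claim.

\textit{Step 2: descent from the cover.} The $T^\circ$-module $T_\infty^\circ$ is topologically free on the $x^a$ with $a\in(\Z[1/p]\cap[0,1))^n$. Put $M=S^\circ\wotimes_{T^\circ}T^\circ_\infty\subset S_\infty^\circ$. We claim that $\eps^nS_\infty^\circ\subset M$.

Let $F=\sum F_a(x)x^a$ be a polynomial in $u=x^{1/q}$, where $q$ is a power of $p$, and let $z\in U$. The numbers $F_a(z)$ are the coefficients of the remainder of $F$ modulo the polynomials $u_i^q-z_i$. Apply Lemma \ref{lem:remainder} in each variable. Since $z+\eps V^n\subset U$, we find that $\abs{F_a(z)}$ is at most $\abs\eps^{-n}$ times the spectral norm of $F$ in $S_\infty$. Such polynomials are dense in $S_\infty$, so the claim follows.

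The $T_\infty^\circ$-linear maps $M\subset S^\circ_\infty\xrightarrow{\eps^n}M$ compose to $\eps^n$. Apply them to both factors of $M\wotimes^\LL_{T_\infty^\circ}M$. By Step 1, $\mm\eps^{2n}$ kills the homology of this complex in positive degrees, and it kills the kernel of multiplication in degree zero. The complex is the completed base change to $T_\infty^\circ$ of $S^\circ\wotimes^\LL_{T^\circ}S^\circ$, so it contains the latter as a direct summand. That summand is the Koszul complex of the $y_i-z_i$ on $S^\circ\wotimes_VS^\circ$.

The module $S^\circ\wotimes_VS^\circ$ lies between the open and the closed unit ball of $S\wotimes S$. Writing $\delta$ as a product of two elements of $\mm$, we obtain a filling $\eta$ of $\delta\eps^{2n}\zeta$ that is bounded by $1$ on $U\times U$. This set is stable under multiplication by $V$. So the homogeneous component of $\eta$ of the same degree as $\zeta$ obeys the same bound. It is the required polynomial chain.

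\textit{Step 3: residue characteristic zero.} Fix $n$, $m$, the degrees of the $f_j$, and the homological and polynomial degrees of $\zeta$. The proposition is then a first-order sentence in the language of valued fields. The theory of algebraically closed, non-trivially valued fields with given characteristic and residue characteristic is complete \cite{Rob}. So the sentence holds in all such fields of positive characteristic. By compactness and completeness, it holds in residue characteristic zero.
\end{proof}

\begin{proposition}\label{prop:sufficient}
If $Z$ is nonempty, compact and thick, then $K[x]\to\mathcal P(Z)$ is a homotopy epimorphism.
\end{proposition}

\begin{proof}
After rescaling, $Z$ lies in the unit polydisc and is thick for some $\eps\in\mm$. Add a variable $x_0$. For homogeneous $F\in K[x_0,x]$, put $\norm F'=\abs{F(1,x)}_Z$. If $F$ has degree $d$, then
\[
F(1+t_0,z+t)=(1+t_0)^d\,F\Bigl(1,\frac{z+t}{1+t_0}\Bigr).
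\]
If $z$ lies over $Z$ and all $\abs{t_i}\le\abs\eps$, then $(z+t)/(1+t_0)$ is within $\abs\eps$ of $z$. Taking $(t_0,t)$ generic in the polydisc of radius $\abs\eps$ gives
\begin{equation}\label{eq:derivatives}
\norm{\eps^{\abs\alpha}\partial^{(\alpha)}F}'\le\norm F',\qquad\alpha\in\N^{n+1}.
\end{equation}
In particular, $\norm\cdot'$ is a norm in each degree. Let $B'$ be the $c_0$-sum of the spaces of homogeneous polynomials with these norms. It is a Banach completion of $K[x_0,x]$.

Take a finite set of homogeneous $F$ with $\norm F'\le1$. Let $U\subset V^{n+1}$ be the set where all the $\eps^{\abs\alpha}\partial^{(\alpha)}F$ have absolute value at most $1$. Taylor's formula gives $U+\eps V^{n+1}\subset U$. By \eqref{eq:derivatives}, the Berkovich space of $U$ contains $\{1\}\times Z$. These sets $U$ form a decreasing directed family, and the norm of a polynomial in $B'$ is the infimum of its norms $\abs\cdot_U$. The same is then true of the tensor norms.

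So a homogeneous cycle of $\Kos(B')$ of norm less than $1$ is bounded by $1$ on some $U\times U$. By Proposition \ref{prop:estimate}, it has a homogeneous filling of norm at most $\abs{\varpi\eps^{2n+2}}^{-1}$. Every cycle is the orthogonal sum of its homogeneous components. Hence $K[x_0,x]\to B'$ is a homotopy epimorphism.

Multiplication by $x_0$ embeds each homogeneous part of $B'$ isometrically into the next. Taking partial sums shows that $1-x_0$ is a strict monomorphism of $B'$ with cokernel $\mathcal P(Z)$. Thus $K[x]\to\mathcal P(Z)$ is the derived base change of $K[x_0,x]\to B'$ along $x_0\mapsto1$. Homotopy epimorphisms are stable under derived base change \cite[Proposition 3.4]{BM}.
\end{proof}

\subsection{The converse}

In the next two lemmas, $B$ is a Banach completion with spectrum $Z$, and $K[x]\to B$ is a homotopy epimorphism. We may assume that the norm is submultiplicative and that $\norm1=1$ and $\norm{x_i}\le1$. Let $L$ be the closed unit ball of $B$. It is a $V[x]$-algebra and is flat over $V$.

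\begin{lemma}\label{lem:resolvent}
There is $0\ne c_1\in V$ with the following property. Let $s\notin Z$ be a point of the Berkovich unit polydisc, and let $O$ be the valuation ring of its completed residue field. Then $c_1$ lies in the ideal of $L\wotimes_VO$ generated by the elements $x_i-x_i(s)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Koszul}, a nonzero element of $V$ kills the homology of the cone of $L\wotimes^\LL_{V[x]}L\to L$. The cone is a bounded complex. So some $0\ne c\in V$ acts as zero on it in the derived category of $V[x]$.

Let $E=L\wotimes^\LL_{V[x]}O$, the Koszul complex of the $x_i-x_i(s)$ on $L\wotimes_VO$. Since $s\notin Z$, there is a polynomial $g$ with $\abs{g(s)}>\norm g$. Then $g-g(s)$ is invertible in $(L\wotimes_VO)[1/\varpi]$. Hence a power of $\varpi$ kills the homology of $E$, and $E\otimes^\LL_OE$ is already complete. By base change, $c$ kills the cone of $E\otimes^\LL_OE\to E$.

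For an $O$-module $H$, let $a(H)$ be the infimum of the additive valuations of the elements that kill $H$. Put $H_j=H_j(E)$. A valuation ring has weak dimension at most one, which has two consequences. First, by the K\"unneth formula, $\Tor_1^O(H_j,H_j)$ is a quotient of $H_{2j+1}(E\otimes^\LL_OE)$. Second, $\Tor_1^O$ is left exact. So $\Tor_1^O(H_j,H_j)$ contains $\Tor_1^O(O/\mathfrak a,O/\mathfrak a)=\mathfrak a/\mathfrak a^2$ for each cyclic submodule $O/\mathfrak a\subset H_j$. As $a(\mathfrak a/\mathfrak a^2)\ge a(O/\mathfrak a)$, we obtain
\[
a(H_j)\le a\bigl(\Tor_1^O(H_j,H_j)\bigr)\le a(H_{2j+1})+\val(c).
\]
Since $H_j=0$ for $j>n$, it follows that $a(H_0)\le(n+1)\val(c)$. Take $c_1=\varpi c^{n+1}$.
\end{proof}

\begin{lemma}\label{lem:uniform}
The algebra $B$ is uniform.
\end{lemma}

\begin{proof}
Let $f\in K[x]$ with $\abs f_Z<1$. We bound $\norm f$ independently of $f$. Choose $k$ with $F=\varpi^kf\in V[x]$. Let $X$ be the adic closed unit polydisc, with coordinates $s_i$. Let $\mathcal K$ be the Koszul complex of the $x_i-s_i$ on the sheaf $L\otimes_V\mathcal O_X^+/\varpi^k$.

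The module $L$ is a filtered colimit of finite free $V$-modules, and $X$ is quasi-compact and quasi-separated. Therefore
\[
R\Gamma(X,\mathcal K)\cong L\otimes^\LL_{V[x]}R\Gamma(X,\mathcal O_X^+/\varpi^k).
\]
We have $H^0(X,\mathcal O_X^+)=V\gen x$. By the theorem of Bartenwerfer and van der Put, $H^i(X,\mathcal O_X^+)$ is almost zero for $i>0$; see \cite[Theorem 3.15]{vdP} and \cite[Theorem 13 and Corollary 14]{KST}. So the kernel of $L/\varpi^k\to H^0(X,\mathcal K)$ is almost zero. The image of $F$ under this map is the class of the section $F(s)$ of $\mathcal O_X^+/\varpi^k$.

Cover $X$ by the rational subsets $X_1=\{\abs f\le1\}$ and $X_2=\{\abs f\ge1\}$. The section $F(s)$ vanishes on $X_1$. The rank one generalisation of a point of $X_2$ lies outside $Z$, and the completed valuation ring at the point contains $\varpi$ times that of its generalisation. By Lemma \ref{lem:resolvent}, $c_2=\varpi c_1$ kills the stalks of all the homology sheaves of $\mathcal K|_{X_2}$. At most $n+1$ of these sheaves are nonzero, so $c_2^{n+1}$ kills the hypercohomology of $\mathcal K$ on $X_2$ and on $X_1\cap X_2$.

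The Mayer--Vietoris sequence now shows that $c_2^{2n+2}F$ is zero in $H^0(X,\mathcal K)$. Hence $\varpi c_2^{2n+2}F\in\varpi^kL$, which means that $\norm f\le\abs{\varpi c_2^{2n+2}}^{-1}$.
\end{proof}

\begin{theorem}\label{thm:Banach}
Let $B$ be a Banach completion of $K[x]$, where $K$ is algebraically closed. Then $K[x]\to B$ is a homotopy epimorphism if and only if $B$ is uniform and its spectrum is thick. So $Z\mapsto\mathcal P(Z)$ is a bijection from the nonempty, thick, polynomially convex compact subsets of $\mathbb A^{n,\mathrm{an}}_K$ to the isomorphism classes of Banach completions that are homotopy epimorphisms.

Over an arbitrary non-archimedean field, a Banach completion is a homotopy epimorphism if and only if its base change to the completed algebraic closure is uniform and has thick spectrum.
\end{theorem}

\begin{proof}
Sufficiency is Proposition \ref{prop:sufficient}. Conversely, let $K[x]\to B$ be a homotopy epimorphism. Then $B$ is uniform by Lemma \ref{lem:uniform}, and it remains to prove thickness.

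Put $t_i=y_i-z_i$. By Hefer's condition there is $M\ge1$ such that every $F\in B\wotimes B$ can be written as $1\otimes\mu(F)+\sum t_iF_i$ with $\norm{F_i}\le M\norm F$. Start from $f\otimes1$ for $f\in K[x]$, and iterate. For each $k$ this gives
\[
f\otimes1\equiv\sum_{\abs\alpha\le k}(1\otimes b_\alpha)\,t^\alpha\pmod{(t)^{k+1}},\qquad\norm{b_\alpha}\le M^{\abs\alpha}\norm f.
\]
A sequence whose first Koszul homology vanishes is quasi-regular \cite[Tag 062I]{Stacks}. So this expansion is unique, and $b_\alpha=\partial^{(\alpha)}f$. If $z$ lies over $Z$ and $\max\abs{u_i}\le1/M$, then $\abs{f(z+u)}\le\norm f$ for every $f$. Thus $z+u$ lies over $Z$.

A polynomially convex compact set $Z$ is the spectrum of $\mathcal P(Z)$, which gives the bijection. The last assertion follows from Lemma \ref{lem:basechange}.
\end{proof}

\begin{example}
Choose $a_j\in K$ with $\abs{a_j}$ strictly decreasing to $1$, and radii $0<r_j\le1$. Let $Z\subset\mathbb A^{1,\mathrm{an}}_K$ be the union of the closed unit disc and the closed discs with centres $a_j$ and radii $r_j$. It is a decreasing intersection of finite unions of closed discs, so it is compact and polynomially convex. It has infinitely many components, so $\mathcal P(Z)$ is not affinoid. By Theorem \ref{thm:Banach}, $K[x]\to\mathcal P(Z)$ is a homotopy epimorphism if and only if $\inf r_j>0$.
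\end{example}

\section{Hochschild homology}\label{sec:HH}

For a simplicial commutative algebra $D$, let $\mathbb{HH}(D)=D\wotimes^\LL_{D\wotimes^\LL D}D$.

\begin{corollary}
Let $C$ satisfy the equivalent conditions of Theorem \ref{thm:charp}, \ref{thm:weights} or \ref{thm:Banach}. Then
\[
\mathbb{HH}(C)\cong\bigoplus_{j=0}^n(C\otimes_R\Lambda^jR^n)[j].
\]
For every simplicial commutative $R[x]$-algebra $D$, the map $D\to D\wotimes^\LL_{R[x]}C$ is a homotopy epimorphism, and
\[
\mathbb{HH}\bigl(D\wotimes^\LL_{R[x]}C\bigr)\cong\mathbb{HH}(D)\wotimes^\LL_{R[x]}C.
\]
\end{corollary}

\begin{proof}
The complex $\Kos(C)$ resolves $C$ by finite free $C\wotimes C$-modules, and its differential vanishes after base change to $C$. This gives the first formula. Homotopy epimorphisms are stable under derived base change, and Hochschild homology commutes with base change along them \cite[Propositions 3.4 and 7.1]{BM}. This gives the rest.
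\end{proof}

\end{document}
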